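# Pricing Pandora's Boxes Near-Optimally: A 5/4 Guarantee for Uniform Indices and an Approximation Scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Pandora's Box Pricing problem, a seller posts a fee for inspecting each of $n$ independent alternatives and collects the fees paid by an optimally searching buyer. Chawla, Christou, Dang and Huang showed that fees giving every alternative the same Weitzman index lose a factor of at most $4$ in revenue, and sometimes a factor of $1.14$. We prove that the worst-case factor lies between $1.196$ and $5/4$. A single index therefore always earns at least $80\%$ of the optimal revenue.

We also settle the approximability of the problem. It admits an efficient polynomial-time approximation scheme. It is strongly NP-hard, and has no fully polynomial scheme unless P = NP. Both positive results extend to seller costs and outside options.

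## 1 Introduction

Consider a firm that wants to drill one well and has several sites to choose from. A surveyor will measure any site for a fee. The firm orders surveys one at a time and stops once a site looks good enough. The surveyor's fees interact: a survey that turns up a decent site earns its own fee, but may remove the demand for all the others.

**The Pandora's Box Pricing problem.** Chawla, Christou, Dang and Huang [CCDH26] formalized the surveyor's task. Each fee determines an index, and the buyer inspects in decreasing order of index until some observed value beats the next index [Wei79]. Their main theorem is that the best *uniform-index* pricing, which gives all alternatives the same index, is a $4$-approximation. They also give an instance with a gap of $1.14$ and propose tightening their factors. We ask how much a single index really loses, and how well an unrestricted efficient algorithm can do.

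### 1.1 Our results

An example shows why a single index loses anything. Take $n$ long shots, each worth $3n$ with probability $1/n^2$, worth $1$ with probability $(\ln 2)/n$, and worth $0$ otherwise. Add a safe alternative worth $1$, and let $n\to\infty$.

The common index $1$ earns $3$, all from the long shots. The common index $0$ earns about $3.16$: the safe alternative now sells, but a long shot of value $1$ blocks the sale of the remaining ones. Giving index $1$ to the long shots and index $0$ to the safe alternative earns $3.5$.

The loss comes from values that are too small to end the search at their own alternative's index, yet end it at a lower one. Such values also raise the fees that can be charged at lower indices. Our main theorem comes from weighing these two effects over a whole range of indices.

**Informal Theorem 1.** *Uniform-index pricing is a $5/4$-approximation on every instance (Theorem 1). The constant cannot be lowered to $1.196$ (Theorem 2).*

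We do not determine the exact constant within this interval. However, a seller who uses several indices can remove the loss almost entirely.

**Informal Theorem 2.** *For finitely supported distributions, a $1-\epsilon$ fraction of the optimal revenue can be obtained in time $2^{\mathrm{poly}(1/\epsilon)}$ times a polynomial in the input size (Theorem 6). Exact optimization is strongly NP-hard, and the dependence on $1/\epsilon$ cannot be polynomial unless P = NP (Theorem 7).*

### 1.2 Extensions

The factor $4$ is extended in [CCDH26] to sellers who pay for each inspection and buyers who hold an outside option. This model reduces exactly to the basic one, so both of our guarantees carry over (Corollary 9).

### 1.3 Related Work

The closest work is [CCDH26], whose bounds are, to our knowledge, the best previously known. We reuse their truncation argument in the approximation scheme, and our lower bound refines their two-type instance. Zhang, Liu and Wang [ZLW26] study the variant in which the buyer may select an alternative without inspecting it. They prove that variant NP-hard for two-point distributions. Their result does not cover mandatory inspection, where two-point instances are solvable in polynomial time [CCDH26].

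Several of our tools are borrowed. Working with logarithms of distribution functions, and with continuous limits of many small agents, is familiar from anonymous pricing [AHNPY15, JLQTX19]. Lemma 3 uses the classical majorization argument [HLP52]. Our scheme buckets an optimal solution and guesses additive parameters of the buckets, as Segev and Singla [SS21] do for probing problems. Enumerating large items and rounding a linear program for the small ones goes back to multidimensional knapsack [FC84]. Capping a value at its index, used in Section 5, comes from [KWW16].

### 1.4 Organization

Section 2 sets up the model. Section 3 analyzes uniform indices, Section 4 treats computation, and Section 5 gives the extension. Section 6 concludes, and the appendices contain the deferred proofs.

## 2 Preliminaries

An instance consists of independent values $X_1,\dots,X_n\ge 0$ with finite means and distribution functions $F_i(u)=\Pr[X_i\le u]$.

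**Prices and Indices.** The price that gives alternative $i$ the index $g_i$ is $\mathbb E(X_i-g_i)^+$. We describe pricings by their indices. An alternative with a negative index is never inspected, and we call it *withheld*. Withholding an alternative of price zero never lowers revenue.

**The Seller's Problem.** Ties are resolved for the seller. She therefore chooses indices and an inspection order along which they do not increase. If the offered alternatives are labeled in this order, her revenue is

$$\mathrm{Rev}(\vec g)=\sum_i \lambda_i\,\mathbb E(X_i-g_i)^+,\qquad \lambda_i=\prod_{j<i}F_j(g_i). \tag{1}$$

Here $\lambda_i$ is the probability that $i$ is inspected. Let $\mathrm{OPT}$ be the supremum of (1), and let $\mathrm{UNI}$ be its supremum when all indices are equal.

For computational statements, distributions are finite lists of rational values and probabilities, and $S$ is the union of their supports with $\{0\}$.

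**Fact 1** ([CCDH26, Section 3.1]). *For finitely supported instances, $\mathrm{OPT}$ and $\mathrm{UNI}$ are attained by indices in $S$. The revenue of a given pricing, and hence $\mathrm{UNI}$, can be computed in polynomial time.*

We write $\kappa(b)=b/(e^b-1)$. This function decreases from $\kappa(0)=1$.

## 3 Uniform Indices Are Nearly Optimal

**Theorem 1.** *Every instance satisfies $\mathrm{OPT}\le\frac54\,\mathrm{UNI}$.*

The following lower bound is proved in Appendix A.2.

**Theorem 2.** *Some instance satisfies $\mathrm{OPT}>1.196\cdot\mathrm{UNI}$.*

To prove Theorem 1, we may assume $F_i(0)>0$ for all $i$. Indeed, resetting each value to $0$ independently with probability $\eta$ changes (1) by at most $(n+1)\eta\sum_i\mathbb EX_i$, whatever the indices and order, and we can let $\eta\to0$. Ignoring the trivial instance in which all values vanish, we scale so that $\mathrm{UNI}=1$. Fix any pricing $g_1\ge\dots\ge g_n\ge0$.

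### 3.1 Successes and Blocking

We split each distribution at its index. The part above the index is summarized by

$$v_i=\mathbb E[X_i\mid X_i>g_i],\qquad m_i=-\ln F_i(g_i),\qquad M=\max\{v_i: X_i>g_i\}.$$

We set $v_i=g_i$ if $m_i=0$, and $M=0$ if no value exceeds its index. The part below the index is summarized, for $g\ge0$, by

$$b_i(g)=\mathbf 1[g<g_i]\,\ln\frac{F_i(g_i)}{F_i(g)},\qquad B(g)=\sum_i b_i(g).$$

The *blocking function* $B$ is finite and nonincreasing. Since $b_j(g_i)=0$ for $j\ge i$, we have $\lambda_i=e^{-B(g_i)}\prod_{j<i}F_j(g_j)$. Hence

$$\mathrm{Rev}(\vec g)=\sum_i e^{-B(g_i)}(v_i-g_i)\Pr[\,i\text{ is the first alternative with }X_i>g_i\,]. \tag{2}$$

We will show that $\mathrm{UNI}=1$ forces $B$ to be large. Define

$$Y_g=(M-g)^+,\qquad J(g)=\mathbb EY_g+\int_g^\infty B(u)\,du.$$

**Lemma 3.** *Let $g\ge0$, and let $b>0$ satisfy $b\ge B(g)$. There is $\rho>0$ such that $V=\mathbb E\min\{Y_g,\rho\}$ satisfies*

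$$(1-e^{-b})\rho+e^{-b}V=1, \tag{3}$$

$$J(g)\le b\rho+V=b+V+\kappa(b)(1-V). \tag{4}$$

*In particular, $V\le1$ and $J(g)\le1+B(g)$.*

*Proof.* We first bound from below the revenue of the uniform index $g$. Let $\hat X_i$ equal $X_i$ when $X_i\le g_i$, and $v_i$ otherwise. Then $\Pr[\hat X_i\le u]=e^{-h_i(u)}$, where $h_i(u)=b_i(u)+m_i\mathbf 1[u<v_i]$.

For each $i$ with $h_i(g)>0$, put

$$r_i=\frac1{h_i(g)}\int_g^\infty h_i(u)\,du\;\le\; v_i-g.$$

We have $F_i(g)\ge e^{-h_i(g)}$. Jensen's inequality and the concavity of $1-e^{-x}$ give

$$\mathbb E(X_i-g)^+\ge\mathbb E(\hat X_i-g)^+=\int_g^\infty(1-e^{-h_i(u)})\,du\ge r_i(1-e^{-h_i(g)}).$$

Place these alternatives first, in an order $\prec$ of decreasing $r_i$. Writing $N(t)=\sum_{i:r_i>t}h_i(g)$, we get

$$1\ge\sum_i r_i(1-e^{-h_i(g)})\prod_{j\prec i}e^{-h_j(g)}=\int_0^\infty(1-e^{-N(t)})\,dt. \tag{5}$$

Next let $m(t)=\sum_{i:v_i-g>t}m_i$, so that $\Pr[Y_g>t]=1-e^{-m(t)}$ for $t\ge0$. Choose $\rho$ with $\int_0^\rho(1-e^{-b-m(t)})\,dt=1$. This is equation (3). Set $N^*(t)=(b+m(t))\mathbf 1[t<\rho]$. For $t\le\rho$, the bound $r_i\le v_i-g$ yields

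$$\int_0^tN=\sum_i h_i(g)\min\{r_i,t\}\le B(g)\,t+\int_0^tm\le\int_0^tN^*. \tag{6}$$

We claim that $\int_0^\infty N\le\int_0^\infty N^*$. Suppose not. Then $\int_t^\infty(N-N^*)$ is positive at $t=0$. It is nonnegative for $t\le\rho$ by (6), and trivially so for $t>\rho$. The step function $e^{-N}$ is a positive constant plus a nonnegative combination of indicators of half-lines $[t,\infty)$. By concavity,

$$\int_0^\infty(1-e^{-N})-\int_0^\infty(1-e^{-N^*})\ge\int_0^\infty e^{-N}(N-N^*)>0.$$

The second integral equals $1$, so this contradicts (5).

Since $\int_0^\infty N=\int_g^\infty B+\int_0^\infty m$, the claim says that $\int_g^\infty B+\int_\rho^\infty m\le b\rho$. Also $\mathbb EY_g\le V+\int_\rho^\infty m$. Adding these gives the inequality in (4), and the equality follows from (3).

Finally, $V\le\rho$ and (3) imply $V\le1$, so $J(g)\le1+b$. Let $b\downarrow B(g)$. ∎

### 3.2 Combining the Indices

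As the index falls, blocking increases $J$, and a larger $J$ forces more blocking. The next lemma integrates this feedback. Let $\Lambda(x)=e^x$ for $x\le0$ and $\Lambda(x)=1+x$ for $x\ge0$.

**Lemma 4.** *For all $g,\Delta\ge0$, we have $\mathbb E\Lambda(Y_g-\Delta)\le1+e^{-\Delta}J(g)$.*

*Proof.* Put $\bar g=g+\Delta$. For $t\in[0,\Delta]$, let $j(t)=J(\bar g-t)$ and $q(t)=\Pr[M>\bar g-t]$. The function $j$ is Lipschitz. By Lemma 3, almost everywhere

$$j'(t)=q(t)+B(\bar g-t)\ge q(t)+j(t)-1.$$

Thus $(e^{-t}(j-1))'\ge e^{-t}q$. Integrating, and using $j(0)\ge\mathbb EY_{\bar g}$, we obtain

$$e^{-\Delta}(J(g)-1)\ge\mathbb EY_{\bar g}-1+\int_0^\Delta e^{-t}q(t)\,dt.$$

The lemma follows because $\mathbb E\Lambda(Y_g-\Delta)=e^{-\Delta}+\int_0^\Delta e^{-t}q(t)\,dt+\mathbb EY_{\bar g}$. ∎

We will bound the terms of (2) by a translate of the function

$$L(x)=\Lambda(x)-\tfrac17\min\{x,0\}-0.39\qquad(x\ge-\ln7),$$

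extended by the constant $L(-\ln7)\approx0.03$ to the left. It is positive, convex and nondecreasing. Also let

$$G(\Delta)=e^\Delta(0.64-\Delta/7).$$

The next lemma is pure calculus and is proved in Appendix A.1.

**Lemma 5.** *There is a continuous, strictly increasing function $\delta$ on $[0,\infty)$, with $\delta(0)=0.6$ and $\delta(b)=1.799+(b-2)/2$ for $b\ge2$, such that the following hold.*

*(a) For all $b\ge0$ and $x\in\mathbb R$, we have $e^{-b}(x+\delta(b))\le L(x)$.*

*(b) If $0<b\le2$, $\Delta=\delta(b)$, and $0\le V\le\rho$ satisfy (3), then*

$$b\rho+V\le G(\Delta)+\tfrac17e^\Delta\, V\min\{1,\Delta/\rho\}.$$

*Proof of Theorem 1.* Suppose $\mathrm{Rev}(\vec g)>5/4$. By continuity, there is $\bar g\in\mathbb R$ with

$$\tfrac54<\mathbb EL(M-\bar g)<\mathrm{Rev}(\vec g). \tag{7}$$

We will show that

$$\bar g-g\le\delta(B(g))\quad\text{for all }g\ge0. \tag{8}$$

Given (8), Lemma 5(a) yields $e^{-B(g_i)}(v_i-g_i)\le L(v_i-\bar g)$. Since $L$ is positive and nondecreasing, (2) then gives $\mathrm{Rev}(\vec g)\le\mathbb EL(M-\bar g)$. This contradicts (7).

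To prove (8), write $\Delta=\bar g-g$. The case $\Delta\le0.6$ is immediate. Otherwise let

$$y(g)=\mathbb E\min\{Y_g,\Delta\}=\mathbb EY_g-\mathbb EY_{\bar g}.$$

**Case $0.6<\Delta\le1.799$.** We have $M-\bar g\le Y_g-\Delta$ and $\Delta<\ln7$. By (7) and Lemma 4,

$$\tfrac54<\mathbb EL(Y_g-\Delta)\le1+e^{-\Delta}J(g)+\tfrac17(\Delta-y(g))-0.39.$$

Rearranging gives

$$J(g)>G(\Delta)+\tfrac17e^\Delta y(g). \tag{9}$$

Let $b=\delta^{-1}(\Delta)\in(0,2]$, and suppose $B(g)\le b$. Take $\rho$ and $V$ from Lemma 3. Since $V\min\{1,\Delta/\rho\}\le y(g)$, inequality (4) and Lemma 5(b) contradict (9). So $B(g)>b$, which proves (8) in this case.

**Case $\Delta>1.799$.** Let $g'=\bar g-1.799>g$ and $k=\kappa(2)=0.3130\ldots$. The previous case shows that $B>2$ on $[g,g']$. We have $G(1.799)>2.314>2+k$ and $e^{1.799}/7>1-k$. Hence (9), applied at $g'$, gives

$$J(g')-(1-k)y(g')>2+k.$$

Moreover, $J(g)-J(g')=y(g)-y(g')+\int_g^{g'}B$ and $y(g)\ge y(g')$. Therefore

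$$J(g)-(1-k)y(g)>2+k+2(\Delta-1.799).$$

Now apply Lemma 3 with $b=B(g)>2$. By (3), $\rho\le1/(1-e^{-2})<\Delta$, so $V\le y(g)$. Since $\kappa(b)\le k$, inequality (4) gives

$$J(g)\le B(g)+k+(1-k)y(g).$$

The last two displays imply $B(g)>2+2(\Delta-1.799)$, which is (8). ∎

**Remark.** The numerical estimates behind Lemma 5 are needed only to pass from $1+1/e\approx1.368$ to $5/4$. For the weaker constant, run the same proof with $\Lambda$ in place of $L$ and with $\delta(b)=1+b$. Property (a) is then the tangent inequality at $x=-b$. For $\Delta\ge0$, Lemmas 3 and 4 give $1+B(g)\ge J(g)>e^{\Delta-1}\ge\Delta$, which is (8).

## 4 Computing Near-Optimal Prices

By Theorem 2, revenue close to the optimum requires more than one index. The next two theorems describe how close an efficient seller can get. Let $|\mathcal I|$ denote the input length.

**Theorem 6.** *For every $\epsilon\in(0,1)$, a pricing of revenue at least $(1-\epsilon)\mathrm{OPT}$ can be computed deterministically in time $2^{\mathrm{poly}(1/\epsilon)}\,\mathrm{poly}(|\mathcal I|)$.*

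**Theorem 7.** *Computing an optimal pricing is strongly NP-hard. Unless P = NP, the problem has no fully polynomial-time approximation scheme.*

Theorem 7 is proved in Appendix B. For Theorem 6, it suffices to lose an $O(\epsilon)$ fraction of the revenue. Assume that $1/\epsilon$ is an integer, and use Fact 1 to scale so that $\mathrm{UNI}=1$. We first confine the indices to a short grid.

**Lemma 8.** *There are $\theta\in S$ and a pricing of revenue at least $(1-3\epsilon)\mathrm{OPT}$ whose offered alternatives have indices in $\{\theta,\theta+\epsilon,\dots,\theta+\epsilon^{-2}\}$. Its last offered alternative has index $\theta$ and is inspected with probability at least $\epsilon$.*

*Proof.* Start from an optimal pricing with indices in $S$. Let $k$ be the last position with $\lambda_k\ge\epsilon$, and put $\theta=g_k$. For $i>k$, we have $\lambda_i\le\epsilon\prod_{k<j<i}F_j(g_i)$. So, as in [CCDH26], the alternatives after $k$ earn at most $\epsilon$ times what they would earn on their own. Withholding them loses at most $\epsilon\,\mathrm{OPT}$.

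The uniform index $\theta$ earns at least $\epsilon\sum_{j\le k}\mathbb E(X_j-\theta)^+$, and it earns at most $1$. Markov's inequality gives

$$\sum_{j\le k}\Pr[X_j>\theta+\epsilon^{-2}]\le\epsilon.$$

Lower every index above $\theta+\epsilon^{-2}$ to that value. Each affected alternative has a weakly higher price and is inspected with probability at least $1-\epsilon$. The other terms of (1) do not change.

Finally, round the indices up to the grid. No inspection probability falls, and the price of $i$ falls by at most $\epsilon\Pr[X_i>g_i]$. The search ends as soon as a value exceeds its index, so $\sum_i\lambda_i\Pr[X_i>g_i]\le1$. This step therefore loses at most $\epsilon\le\epsilon\,\mathrm{OPT}$. ∎

*Proof of Theorem 6.* Call the pricing of Lemma 8 the *target*, and let $z$ be its last alternative. Round each $\ln(1/\lambda_i)$ up to a multiple of $\epsilon$. Split the target into maximal consecutive *blocks* on which both the index and this rounded number are constant. Both sequences are monotone, so there are $R=O(\epsilon^{-3})$ blocks.

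Let block $r$ have index $\theta_r$ and rounded number $t_r$. The *score* of placing alternative $j$ in block $r$ is $e^{-t_r}\mathbb E(X_j-\theta_r)^+$. The target's total score is at least $e^{-\epsilon}$ times its revenue.

The *load* of $j$ in coordinate $r$ is $h_{jr}=-\ln F_j(\theta_r)$, and $h_{jr}\le h_{jR}$. Call $j\ne z$ *large* if $h_{jR}>\epsilon/R$, and *small* otherwise. The predecessors of $z$ have total load at most $\ln(1/\epsilon)\le1/\epsilon$ in every coordinate. Hence the target contains at most $R/\epsilon^2$ large alternatives.

**Guessing.** We enumerate the following data:

1. the alternative $z$, the index $\theta$, and all pairs $(\theta_r,t_r)$;
2. an ordered list of *slots*, one for each large alternative of the target, recording its block and its load vector rounded up to multiples of $\epsilon^3/R$;
3. for each $r$, the total coordinate-$r$ load of the target's small alternatives in blocks $1,\dots,r$, rounded up to a multiple of $\epsilon$.

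There are $n|S|\cdot2^{\mathrm{poly}(1/\epsilon)}$ guesses. We build a pricing for each feasible guess and return the one with the highest revenue. Consider the correct guess.

**Assignment.** Fill the slots by a maximum-score matching, allowing a large alternative into a slot if its load vector is at most the recorded one. The target provides one such matching.

For the small alternatives, solve the linear program that assigns each one fractionally among the $R$ blocks and the option of being withheld. It maximizes score subject to the $R$ load bounds in item 3, and the target is feasible. There are only $R$ constraints beyond the assignment constraints, so an optimal vertex splits at most $R$ alternatives. Give each split alternative its highest-scoring option. The score does not fall, and each load bound is exceeded by at most $R\cdot\epsilon/R=\epsilon$.

Give block $r$ the index $\theta_r$. Within each block, put the small alternatives first and then the slots in their guessed order. Put $z$ last. The total score is at least the target's.

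**Revenue.** Let $\ell$ be the last member of block $r$ in the target. Its predecessors have coordinate-$r$ load at most $t_r$. In our pricing, a member of block $r$ can be preceded only by two kinds of alternatives:

- Occupants of slots that precede $\ell$ in the target. Their load exceeds that of their counterparts by at most $\epsilon$ in total.
- Small alternatives in blocks $1,\dots,r$. Their load exceeds that of the small predecessors of $\ell$ by at most $2\epsilon+\epsilon/R$. The last term accounts for $\ell$ itself, if it is small.

Every member of block $r$ is thus inspected with probability at least $e^{-t_r-4\epsilon}$. The revenue is at least $e^{-5\epsilon}(1-3\epsilon)\mathrm{OPT}$.

It suffices to compute loads to additive accuracy $\epsilon/n$ and scores to relative accuracy $\epsilon$, which costs a further $O(\epsilon)$ fraction. ∎

## 5 Seller Costs and Outside Options

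Suppose inspecting $i$ costs the seller $c_i\ge0$, and the buyer has an outside option of value $y\ge0$. Alternatives with index below $y$ are now never inspected, and each price in (1) is reduced by $c_i$ [CCDH26, Section 4.1].

**Corollary 9.** *In this model, a common index is a $5/4$-approximation once the alternatives that are unprofitable at that index are withheld. Theorem 6 also continues to hold.*

*Proof.* Let $\gamma_i$ solve $\mathbb E(X_i-\gamma_i)^+=c_i$, with $\gamma_i=\infty$ if $c_i=0$. Define a basic instance by $X_i'=(\min\{X_i,\gamma_i\}-y)^+$. For $y\le g<\gamma_i$,

$$\mathbb E(X_i'-(g-y))^+=\mathbb E(X_i-g)^+-c_i,\qquad\Pr[X_i'\le g-y]=F_i(g).$$

An alternative with $g\ge\gamma_i$ makes no positive contribution in either instance and can be withheld. So shifting indices by $y$ identifies the two problems, and Theorems 1 and 6 apply. ∎

## 6 Conclusion

A single Weitzman index always secures $80\%$ of the optimal revenue, and on some instances it secures less than $83.7\%$. The exact constant remains open. For unrestricted prices, the problem has an efficient approximation scheme and, unless P = NP, no fully polynomial one. It would be interesting to find an analogue of the blocking function for buyers who select several alternatives.

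## A Omitted Proofs from Section 3

Let $\chi(b)=b+\kappa(b)=\frac b2+\frac b2\coth\frac b2$. We have $(x\coth x)''=2(x\coth x-1)/\sinh^2x$ and $0\le x\coth x-1\le x^2/3$. Hence $0\le\chi''\le1/6$, and for $b\ge0$,

$$\tfrac12\le\chi'(b)\le\tfrac12+\tfrac b6,\qquad1-\tfrac b2\le\kappa(b)\le1-\tfrac b2+\tfrac{b^2}{12}. \tag{10}$$

### A.1 The Comparison Curve (Proof of Lemma 5)

Property (a) says that $\delta(b)\le D(b):=\min_x\{e^bL(x)-x\}$. Let $b_0=\ln(7/6)$ and $w=\frac17+e^{-b}$. The minimum is attained at $x=0$ for $b\le b_0$, and at $x=\ln w$ for $b\ge b_0$. Thus

$$D(b)=0.61e^b\quad(b\le b_0),\qquad D(b)=e^b(w-w\ln w-0.39)\quad(b\ge b_0).$$

Let $\tilde D$ be $D$ with its convex part on $[0,b_0]$ replaced by the tangent at $b_0$, so that $\tilde D\le D$. Also define

$$A(b)=\max\{1+0.6b,\ \chi(b)\},\qquad C(b)=0.391+0.382b,\qquad\tau(\Delta)=\sqrt{\Delta e^\Delta/7}.$$

On $[0,2]$, let $\delta$ interpolate linearly between the values in the table. The three columns after $\delta(b)$ are rounded down. The last column is $0.08d^2$ rounded up, where $d$ is the largest increment of $\delta$ on an adjacent interval.

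| $b$ | $\delta(b)$ | $\tilde D(b)$ | $G(\delta(b))-A(b)$ | $\tau(\delta(b))-C(b)$ | $0.08d^2$ |
|---|---|---|---|---|---|
| 0 | 0.600 | 0.6019 | 0.0099 | 0.0041 | 0.0017 |
| 0.2 | 0.744 | 0.7441 | 0.0031 | 0.0055 | 0.0017 |
| 0.35 | 0.848 | 0.8482 | 0.0015 | 0.0071 | 0.0009 |
| 0.5 | 0.948 | 0.9489 | 0.0020 | 0.0091 | 0.0014 |
| 0.7 | 1.078 | 1.0781 | 0.0082 | 0.0143 | 0.0072 |
| 1.2 | 1.376 | 1.3763 | 0.0355 | 0.0327 | 0.0084 |
| 1.8 | 1.699 | 1.6993 | 0.0160 | 0.0734 | 0.0084 |
| 2 | 1.799 | 1.80 | 0.0016 | 0.0912 | 0.0008 |

**Property (a).** The function $D$ is continuously differentiable. For $b>b_0$, we have $D'=D+\ln w$ and $D''=D'-e^{-b}/w$. It follows that

$$(e^{-b}D'')'=-e^{-b}(e^{-b}/w)'>0.$$

Since $D''(1.8)<1.700-1.177-0.536<0$, the function $\tilde D$ is concave on $[0,1.8]$. The table then gives $\delta\le\tilde D$ on that interval.

For $b\ge1.8$, the slope of $\delta$ is $1/2$. The slope of $D$ is larger, because

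$$e^{-b}\left(D'-\tfrac12\right)=\tfrac w2-\tfrac17\ln w+\tfrac1{14}-0.39\ge\tfrac3{14}+\tfrac17\ln\tfrac72-0.39>0.$$

Here we minimized over $w$, at $w=2/7$. This proves (a).

**Three estimates.** For $b\in[0,2]$ and $\Delta=\delta(b)$, we claim that

$$G(\Delta)\ge A(b),\qquad\tau(\Delta)\ge C(b),\qquad e^\Delta/7\ge0.4b. \tag{11}$$

On $[0.6,1.8]$ we have

$$G''\le e^{1.48}/7<0.64,\qquad\tau''=\tau\cdot\left(\tfrac12-\tfrac14(1-1/\Delta)^2\right)\le\tau/2<0.64.$$

So on an interval of length $d$, each of $G$ and $\tau$ lies at most $0.08d^2$ below its chord. The functions $A$ and $C$ are convex and do not exceed their chords. In every row of the table, both margins exceed the last column. This proves the first two estimates.

The table also shows that $\delta(b)\ge0.6+0.59b$. Using $e^x\ge ex$, we get $e^\Delta\ge0.59e^{1.6}b\ge2.8b$, which is the third.

**Property (b) when $\rho\le\Delta$.** By (3), $b\rho+V$ is an affine function of $V\in[0,1]$. It equals $\chi(b)\le A(b)$ at $V=0$, and $1+b\le A(b)+0.4b$ at $V=1$. So it is at most $A(b)+0.4bV$, and (11) completes this case.

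**Property (b) when $\rho>\Delta$.** Put $z=V/\rho$ and $E=e^b-1$. Equation (3) gives

$$b\rho+V=\frac{b+z}{1-e^{-b}+e^{-b}z}=\chi(b)+\chi'(b)\frac{zE}{z+E}.$$

Let $\beta=\sqrt{(A(b)-\chi(b))/E}$. For $b\le1.2$, the bounds (10) give

$$\beta^2\ge\tfrac1{10}\left(1-\tfrac{5b}6\right)\kappa(b)\ge\tfrac1{10}\left(1-\tfrac{5b}6\right)^2.$$

So $\beta\ge(1-5b/6)/\sqrt{10}$, and this is trivially true for $b>1.2$ as well. Consequently,

$$C(b)+\beta\ge0.7072+0.118b\ge\frac{1+b/6}{\sqrt2}\ge\sqrt{\chi'(b)}.$$

By Cauchy–Schwarz, $(C(b)+\beta)^2\frac{zE}{z+E}\le C(b)^2z+\beta^2E$. Together with (11), this gives

$$b\rho+V\le A(b)+C(b)^2z\le G(\Delta)+\tfrac17e^\Delta\,\Delta V/\rho.\qquad∎$$

### A.2 A Larger Gap for Uniform Indices (Proof of Theorem 2)

We modify the example of Section 1.1 by spreading the blocking values over an interval. The spread is chosen so that, in the limit, all common indices in that interval earn the same revenue.

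For $h\in[0,1]$, let $\phi(h)=(1-e^{-h})/h$ and $\psi=-\phi'/\phi=(1-\kappa(h))/h$, extended continuously to $0$. By (10), $\frac12-\frac h{12}\le\psi\le\frac12$. Let $x$ solve

$$x'=\psi+(1-\psi)e^{-h}x,\qquad x(0)=0.$$

The function $h$ is a supersolution, and $h/2$ is a subsolution because $4e<12$. So $h/2\le x\le h$, and $x$ is strictly increasing.

Put $P(h)=(1-xe^{-h})/\phi$. Differentiating $P\phi+xe^{-h}=1$ gives $P'=hx'$. Thus $P(h)=1+\int_0^htx'(t)\,dt\le2$.

**The instance.** Let $w=x(1)\le1$. For $g\in[0,w]$, define $H(g)$ by $x(H(g))=w-g$. Take a safe alternative of value $w$ and $n\ge2$ identical long shots. Each long shot is supported on $[0,w]\cup\{n\}$, with

$$\Pr[X>g]=H(g)/n+1/n^2\qquad(0\le g\le w).$$

Give the long shots index $w$ and the safe alternative index $0$. As $n\to\infty$, the revenue tends to $1+w/e$.

**Uniform indices.** For an index $g\ge w$, the prices sum to at most $1$. Now let $0\le g<w$ and $h=H(g)$. The prices of the long shots sum to at most $1+\int_g^wH=P(h)$.

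The safe alternative ends the search. If $k$ long shots precede it, the revenue is affine in $\Pr[X\le g]^k$, so the best choice is $k=0$ or $k=n$. The first earns at most $w\le1$. The second earns at most

$$\frac{P(h)}n\sum_{k=0}^{n-1}e^{-kh/n}+xe^{-h}\le P(h)\left(\phi(h)+\tfrac1n\right)+xe^{-h}\le1+\tfrac2n.$$

**The constant.** Since $xe^{-h}\le1$, we may replace $\psi$ by its lower bound to obtain

$$x'\ge\tfrac12-\tfrac h{12}+\tfrac12e^{-h}\left(1+\tfrac h6\right)x. \tag{12}$$

Let $I_k=\int_0^1t^ke^{-t}(1+t/6)\,dt$. Then $I_1>0.291$ and $I_2>0.179$. Substitute $x\ge h/2$ into (12). Since $e^{-t}(1+t/6)$ is decreasing, integration gives

$$x(h)\ge\tfrac h2+\left(\tfrac{I_1}4-\tfrac1{24}\right)h^2\ge\tfrac h2+0.031h^2.$$

Substituting once more gives $w\ge\frac{11}{24}+\frac{I_1}4+\frac{0.031}2I_2>0.5338$. Hence $1+w/e>1.1963$, and the theorem follows for large $n$. ∎

## B Omitted Proofs from Section 4

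We prove Theorem 7 by a reduction from unweighted Max-Cut, which is NP-hard [GJS76]. The reduction passes through a scheduling problem.

### B.1 From Scheduling to Pricing

The scheduling problem has positive integers $T,D$ and $n$ jobs. Job $j$ has a positive integer weight $a_j$ and a nonincreasing function $f_j:\{0,\dots,T\}\to\mathbb Z_{\ge0}$ with $f_j(T)=0$. A *schedule* chooses levels $\ell_j\in\{0,\dots,T\}$ and an order $\prec$ along which the levels do not increase. Its cost is

$$\mathrm{cost}=D\sum_j\sum_{r<\ell_j}f_j(r)+\sum_{j\prec i}a_if_j(\ell_i).$$

Suppose all these numbers are polynomially bounded, and let $1/\eta$ be a large integer. Create alternatives $X_j$ supported on $\{0,D,\dots,TD\}\cup\{TD+a_j/\eta^2\}$, with

$$\Pr[X_j>D\ell]=\eta f_j(\ell)+\eta^2\qquad(0\le\ell\le T).$$

Below, $O(\cdot)$ hides polynomial factors that do not depend on $\eta$.

We may assume that all alternatives are offered, since a withheld one can be appended at index $0$. Rounding the indices down to $\{0,D,\dots,TD\}$ lowers no price and lowers each inspection probability by at most $n\eta^2$.

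At index $D\ell_i$, the price of $i$ is $a_i+\eta D\sum_{r\ge\ell_i}f_i(r)+O(\eta^2)$. Its inspection probability is $1-\eta\sum_{j\prec i}f_j(\ell_i)+O(\eta^2)$. Therefore

$$\mathrm{OPT}=\sum_ja_j+\eta\Big(D\sum_{j,r}f_j(r)-\min\mathrm{cost}\Big)+O(\eta^2).$$

Costs are integers. So for a polynomially large $1/\eta$, an estimate of $\mathrm{OPT}$ with inverse-polynomial relative error determines the minimum cost. All numbers in the pricing instance have polynomially bounded numerators and denominators. By Fact 1, both parts of Theorem 7 follow once scheduling is shown to be NP-hard with polynomially bounded numbers.

### B.2 From Max-Cut to Scheduling

Take a graph with vertices $1,\dots,N$ and $m$ edges. Put $T=6N+4$, $c_k=6k$ and $w(\ell)=5(T-\ell)+1$. We choose multiples of four $W\ll D\ll W'$ in this order, each polynomially bounded.

**Ordinary jobs.** Each ordinary job has a set of *allowed* levels and a set of *marked* levels.

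| Job | Weight | Allowed | Marked |
|---|---|---|---|
| $P_k$, for each vertex $k$ | $W$ | $c_k-2,\ c_k$ | none |
| $Q_k$, for each vertex $k$ | $W$ | $c_k,\ c_k+2$ | $c_k$ |
| $E_{kl}$, for each ordered adjacent pair $(k,l)$ | $1$ | $0,\ T$ | $c_k-2,\ c_k+2,\ c_l$ |

Let $e_j(\ell)$ indicate that job $j$ marks level $\ell$. For even $\ell$, set $\pi_j(\ell)=0$ if $\ell$ is allowed for $j$, and $\pi_j(\ell)=1$ otherwise. For even $\ell<T$, set $\pi_j(\ell+1)=\pi_j(\ell)+1+e_j(\ell)$. Thus $\pi_j$ vanishes exactly on the allowed levels, and its increments lie in $[-3,2]$. Define

$$f_j(\ell)=a_j\big(5(T-\ell)+\pi_j(\ell+1)-\pi_j(\ell)\big)\qquad(\ell<T).$$

This function is positive and nonincreasing. At even $\ell<T$ it equals $a_j(w(\ell)+e_j(\ell))$.

**Anchors.** Let

$$K(\ell)=5D\sum_{r=\ell}^{T-1}(T-r)+\xi(\ell).$$

The correction $\xi$ vanishes except at the following levels:

$$\xi(0)=2W\Big(1+\sum_kw(c_k)-Nw(0)\Big),$$

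$$\xi(c_k+s)=W\big(\sigma_s-2(N-k)\,w(c_k+s)\big),\qquad(\sigma_{-2},\sigma_0,\sigma_2)=\left(-\tfrac{19}2,\,0,\,-\tfrac12\right).$$

For large $D$, the function $K$ is strictly decreasing with $K(T)=0$. Add two *anchor* jobs, each with weight $W'$ and function $K/2$.

If an anchor is below level $T$, the later anchor contributes at least $W'$ to the cost. If both are at level $T$, the cost does not depend on $W'$. So for large $W'$, an optimal schedule puts both at $T$.

The sums over $r$ now telescope. Up to a known constant, the cost is

$$\sum_ja_j\big(D\pi_j(\ell_j)+\xi(\ell_j)\big)+\sum_{j\prec i}a_if_j(\ell_i),$$

where both sums range over ordinary jobs. Only the $\pi_j$ terms involve $D$. So for large $D$, every job takes an allowed level.

**Terms of order $W^2$.** Each job of vertex $k$ is preceded by the $2(N-k)$ jobs of the higher vertices. The resulting cost cancels against the term $-2(N-k)w$ in $\xi$. What remains for vertex $k$ is $W^2w(c_k)$, plus $W^2$ times the following excess.

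| Levels of $(P_k,Q_k)$ | Excess |
|---|---|
| $(c_k-2,\ c_k)$ | $10-\frac{19}2=\frac12$ |
| $(c_k-2,\ c_k+2)$ | $10-\frac{19}2-\frac12=0$ |
| $(c_k,\ c_k)$ | $0$ if $P_k\prec Q_k$, and $1$ otherwise |
| $(c_k,\ c_k+2)$ | $1-\frac12=\frac12$ |

All other terms are at most linear in $W$. So for large $W$, every vertex has excess $0$. It is either *split*, at levels $(c_k-2,c_k+2)$, or *joined*, at levels $(c_k,c_k)$. These states can be chosen independently for the different vertices.

**Terms of order $W$.** Let $Z=2W\sum_kw(c_k)$. If $E_{kl}$ is at level $0$, it follows all vertex jobs and contributes

$$2NWw(0)+\xi(0)=Z+2W.$$

If it is at level $T$, it precedes all vertex jobs. Since $w$ is affine, it then contributes

$$Z+2W\big(\mathbf 1[k\text{ is split}]+\mathbf 1[l\text{ is joined}]\big).$$

The cheaper option costs $Z$ when $k$ is joined and $l$ is split, and $Z+2W$ otherwise. Summing over ordered adjacent pairs gives a constant minus $2W$ times the size of the cut between split and joined vertices.

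The remaining terms involve two edge jobs. Their sum lies in $[0,4m^2w(0)]$, and we take $W>4m^2w(0)$. Hence, for an efficiently computable constant $C_0$,

$$C_0-2W\cdot\mathrm{MaxCut}\le\min\mathrm{cost}<C_0-2W\cdot\mathrm{MaxCut}+W.$$

The minimum cost therefore determines the size of the maximum cut. ∎
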